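\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\newcommand{\s}{\mathrm{s}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Nonconvex Bethe Ansatz equations]
{Solutions of nonconvex Bethe Ansatz equations and the roots of the antiferromagnetic Heisenberg chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 82B23; Secondary: 26C10, 81R12, 82B20}
\keywords{Heisenberg spin chain, Bethe Ansatz equations, Yang-Yang function, Gaudin matrix, condensation of Bethe roots}

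\begin{abstract}
We prove that distinct quantum numbers in the allowed range determine exactly one real solution of the Bethe Ansatz equations of the antiferromagnetic XXX and XXZ chains, periodic or open, for every length and every spin. This solution is the global minimum and the only critical point of the nonconvex Yang-Yang function. Its roots obey bounds that are uniform in the length, the anisotropy and the quantum numbers.
\end{abstract}

\maketitle

\section{Introduction}
Since the work of Bethe and Hulth\'en \cite{bet,hul}, eigenstates of the Heisenberg chain have been labelled by the quantum numbers that appear when one takes the logarithm of the Bethe Ansatz equations. For the isotropic chain with $K$ sites and $n\leq K/2$ reversed spins the logarithmic equations read
\begin{equation}\label{xxx}
K\arctan (2\xi_j)-\sum_{1\leq l\leq n}\arctan(\xi_j-\xi_l)=\pi I_j\qquad (j=1,\ldots ,n).
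\end{equation}
Much of the analytic and numerical literature takes for granted that distinct quantum numbers $I_1>\cdots >I_n$ in the appropriate range single out one real solution, and that this solution yields a nonzero eigenvector.

For repulsive models, existence and uniqueness follow from an argument of Yang and Yang \cite{yy3}: the equations describe the critical points of a strictly convex function. Van Diejen and Emsiz \cite{de} carried this out for large classes of rational, hyperbolic and trigonometric Bethe systems of type A (periodic) and type B (open). They obtained bounds for the roots, and hence for the zeros of the Askey-Wilson polynomials. As they point out, the Heisenberg chains lie outside the reach of the method. The sum in Eq. \eqref{xxx} has the wrong sign, and the same is true for the XXZ Hamiltonian
\begin{equation}\label{ham}
\mathcal{H}=\sum_{k\in\Z/K\Z}\bigl(\sigma^x_k\sigma^x_{k+1}+\sigma^y_k\sigma^y_{k+1}+\Delta\,\sigma^z_k\sigma^z_{k+1}\bigr)
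\end{equation}
whenever $\Delta>0$.

The following is known in this regime. Existence for certain families of quantum numbers goes back to Griffiths \cite{gri} and to Yang and Yang \cite{yy1}. The latter authors proved uniqueness for $-1<\Delta\leq 0$, but not for $\Delta>0$, even for the ground state. Kozlowski \cite{koz} proved existence and condensation of the roots for a class of particle-hole states, and uniqueness when $K$ is sufficiently large. Duminil-Copin, Kozlowski, Krachun, Manolescu and Tikhonovskaia \cite{dkkmt} showed that the ground state roots condense at the rate $O(1/K)$, with a constant that diverges as $\Delta\to 1$, and at the rate $O(\log K/K)$ for $\Delta=1$. They constructed branches of solutions analytic in $\Delta$ under restrictions on $n$, $K$ and $\Delta$, and left the removal of these restrictions open. See also \cite{id} for the case $n=2$, and \cite{bo} for a recent construction of roots for large systems in an external field.

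In this paper we prove existence and uniqueness for all $K$, all $n\leq K/2$ and all $\Delta\geq 0$ (Theorems \ref{rootsA} and \ref{rootsB}). Arbitrary spins, real inhomogeneities, and a twist or diagonal boundary fields are allowed. For Eq. \eqref{xxx}, with $I_j-I_{j+1}\in\Z_{>0}$, the result is that there is exactly one real solution if $\max_j |I_j|<\frac12 (K-n+1)$, and none otherwise. At this solution the Gaudin matrix is positive definite and the Bethe vector is nonzero.

We also locate the roots. In the periodic case, the number of roots to the left of any point differs by at most $2$ from the prediction of the continuum equation (Theorem \ref{boundsA}). The ground state roots are analytic in $\Delta$ on the whole half-line $\Delta\geq 0$, and they condense at the rate $2/K$ (Theorem \ref{ground}). At zero magnetization we obtain explicit inequalities similar to those of Bruns for the Legendre zeros \cite[Ch. 6.21]{sze}. For the ground state solution of Eq. \eqref{xxx} they read (Theorem \ref{bruns})
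\begin{equation}
\frac1\pi\log\cot\frac{(j-\frac14)\pi}{K}<\xi_j<\frac1\pi\log\cot\frac{(j-\frac34)\pi}{K}\qquad (j=1,\ldots ,K/2).
\end{equation}

Our substitute for convexity is the self-adjointness of the quantum model. A degenerate critical point of the Yang-Yang function would produce a Jordan block of the transfer matrix, provided that the Bethe vector is nonzero, and we show that it always is. Critical points therefore cannot merge or split when the chain is deformed. We then deform the chain until the problem becomes convex, by bringing in many additional sites from infinity or by increasing the anisotropy. The principle that self-adjointness excludes multiple solutions is due to Mukhin, Tarasov and Varchenko \cite{mtv1,mtv2}. For the periodic XXX chain of spin $\frac12$, our nondegeneracy statement is close to their results and to those of Tarasov \cite{tar}. It is also related to the Gaudin-Korepin norm formula \cite{kor}, which we do not need.

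Sections \ref{sec2} and \ref{sec3} treat the systems of types A and B, respectively. Section \ref{sec4} specializes to the ground states of the Hamiltonian \eqref{ham}.

\begin{note}
We follow the notation of \cite{de} where possible. In particular, the label $u\in\{r,h,t\}$ distinguishes the rational, hyperbolic and trigonometric cases. Solutions with nonreal roots are not considered.
\end{note}

\section{Nonconvex Bethe systems of type A}\label{sec2}
The systems in this section belong to chains with twisted periodic boundary conditions \cite{kbi}. Up to the inhomogeneities, they arise from the type A systems of \cite{de} with $\alpha=0$ and a single coupling $b$ by reversing the sign of that coupling.

\subsection{Bethe equations}
Define $\s(x)$ and the odd function $v_a(x)$ by
\begin{equation*}
\s(x):=\begin{cases}\frac x2,\\ \sinh\frac x2,\\ \sin\frac x2,\end{cases}
\qquad
v_a'(x):=\begin{cases}\frac{2a}{a^2+x^2}&\text{if } u=r,\\ \frac{\sin a}{\cosh x-\cos a}&\text{if } u=h,\\ \frac{\sinh a}{\cosh a-\cos x}&\text{if } u=t,\end{cases}
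\end{equation*}
so that $e^{iv_a(x)}=\s(ia-x)/\s(ia+x)$. We study the equations
\begin{equation}\label{BAEA}
\boxed{\prod_{1\leq k\leq K}\frac{\s(ia_k-\xi_j+y_k)}{\s(ia_k+\xi_j-y_k)}
=e^{2\pi i\beta}\prod_{\substack{1\leq l\leq n\\ l\neq j}}\frac{\s(ib-\xi_j+\xi_l)}{\s(ib+\xi_j-\xi_l)}}
\end{equation}
($j=1,\ldots ,n$), where $\beta\in\R$ and
\begin{equation}\label{parA}
\boxed{\begin{gathered}
1\leq n\leq K/2,\quad b>0,\quad y_k\in\R,\quad a_k=\tfrac12 m_kb\ \text{ with } m_k\in\Z_{>0},\\
a_k<\pi\ \text{ and }\ b\leq\pi\quad\text{if } u=h.
\end{gathered}}
\end{equation}
The $k$th site carries the spin $m_k/2$. The anisotropy is $\Delta=1$, $\cos\frac b2$ or $\cosh\frac b2$ for $u=r$, $h$ or $t$, respectively. We put
\begin{equation*}
\tau:=1-b/\pi\quad\text{if } u=h,\qquad \tau:=1\quad\text{otherwise},
\end{equation*}
so that $v_b(\infty)=\pi\tau$ if $u\neq t$.

For $\bxi=(\xi_1,\ldots,\xi_n)\in\R^n$, introduce the driving term and the counting function (cf. \cite{vw})
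\begin{equation}\label{ZA}
U(x):=\frac1{2\pi}\sum_{1\leq k\leq K}v_{a_k}(x-y_k),\qquad
Z(x):=U(x)-\frac1{2\pi}\sum_{1\leq l\leq n}v_b(x-\xi_l).
\end{equation}
Then $\bxi$ solves Eq. \eqref{BAEA} if and only if
\begin{equation}\label{logA}
Z(\xi_j)=I_j\qquad (j=1,\ldots ,n)
\end{equation}
for some $I\in(\beta+\Z)^n$. Eq. \eqref{logA} says that $\bxi$ is a critical point of the Yang-Yang function
\begin{equation}\label{VA}
V(\bxi):=2\pi\sum_{1\leq j\leq n}\int_0^{\xi_j}\bigl(U(x)-I_j\bigr)\dd x-\sum_{1\leq j<l\leq n}\int_0^{\xi_j-\xi_l}v_b(x)\dd x ,
\end{equation}
whose Hessian is the Gaudin matrix. We call $\bxi\in\R^n$ \emph{regular} if $\s(\xi_j-\xi_l)\neq0$ for all $j\neq l$.

\subsection{Bethe vectors}\label{BVA}
Put $\eta:=ib$ and $[l]:=\s(l\eta)/\s(\eta)$. By Eq. \eqref{parA}, $[l]>0$ for $1\leq l\leq m_k$. Since the equations are symmetric in the sites, we may assume that $m_1\geq\cdots\geq m_K$. Attach to site $k$ a Hilbert space with orthonormal basis $e_0,\ldots,e_{m_k}$, the operators
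\begin{equation*}
N_ke_l=le_l,\qquad F_ke_l=\sqrt{[l+1][m_k-l]}\,e_{l+1},
\end{equation*}
and the standard Lax matrix
\begin{equation*}
L_k(z):=\begin{pmatrix}\s(z+ia_k-\eta N_k)&\s(\eta)F_k\\ \s(\eta)F_k^*&\s(z-ia_k+\eta N_k)\end{pmatrix}.
\end{equation*}
Multiplying out gives
\begin{equation}\label{inv}
L_k(z)L_k(\eta-z)=\s(z+ia_k)\,\s(\eta-z+ia_k)\,\mathrm{Id}.
\end{equation}
Let $\mathcal F_\nu$ be the subspace of the tensor product of the site spaces on which $\sum_kN_k=\nu$, and let $\Omega:=e_0\otimes\cdots\otimes e_0$. For $\theta\in\mathbb{C}\setminus\{0\}$ the monodromy and transfer matrices are
\begin{equation*}
T(z):=L_K(z-y_K)\cdots L_1(z-y_1)=\begin{pmatrix}A(z)&B(z)\\ C(z)&D(z)\end{pmatrix},\quad
\mathsf t(z):=\theta A(z)+\theta^{-1}D(z).
\end{equation*}
We write $\mathsf a(z):=\prod_k\s(z-y_k+ia_k)$, $\mathsf d(z):=\prod_k\s(z-y_k-ia_k)$ and
\begin{equation*}
\Psi:=B(\xi_1)\cdots B(\xi_n)\Omega\in\mathcal F_n,\qquad Q(z):=\prod_{1\leq l\leq n}\s(z-\xi_l).
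\end{equation*}
The symbols $\Psi_j$ and $Q_j$ denote the same products with the $j$th factor omitted.

From the algebraic Bethe Ansatz \cite[Ch. VII]{kbi} we use the following identity, valid for all $\theta$ and all regular $\bxi$:
\begin{equation}\label{offA}
\mathsf t(z)\Psi=\Lambda(z)\Psi+\s(\eta)B(z)\sum_{1\leq j\leq n}\frac{Y_j}{\s(z-\xi_j)Q_j(\xi_j)}\Psi_j,
\end{equation}
where
\begin{align*}
\Lambda(z)&=\theta\,\mathsf a(z)\frac{Q(z-\eta)}{Q(z)}+\theta^{-1}\mathsf d(z)\frac{Q(z+\eta)}{Q(z)},\\
Y_j&=\theta\,\mathsf a(\xi_j)Q_j(\xi_j-\eta)-\theta^{-1}\mathsf d(\xi_j)Q_j(\xi_j+\eta).
\end{align*}

Let $\mathcal E_p$ be the span of all products of $p$ translates of $\s(z)$. For $u=r$ these are the polynomials of degree at most $p$. For $u=h$ (resp. $u=t$) they are the polynomials of degree at most $p$ in $e^z$ (resp. $e^{iz}$), multiplied by $e^{-pz/2}$ (resp. $e^{-ipz/2}$). If $f\in\mathcal E_p$ vanishes at $z_0$, then $f(z)/\s(z-z_0)\in\mathcal E_{p-1}$, where $\mathcal E_{-1}=\{0\}$. Zeros will be counted with multiplicity, and modulo $2\pi i$ (resp. $2\pi$) if $u=h$ (resp. $u=t$). A nonzero element of $\mathcal E_p$ then has at most $p$ zeros.

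At roots of unity, $B(z)$ may have a kernel in $\mathcal F_{n-1}$ for every $z$. The next lemma shows that this kernel contains no vectors of low degree.

\begin{lemma}\label{kerA}
If $0\neq w\in\mathcal E_p\otimes\mathcal F_\nu$ and $B(z)w(z)=0$ for all $z$, then $p+\nu\geq K$.
\end{lemma}
\begin{proof}
We use induction on $K$, the case $K=0$ being trivial. Tildes refer to the first $K-1$ sites, and we abbreviate $(y,a,m)=(y_K,a_K,m_K)$. Write $w=\sum_lw_l\otimes e_l$ with $w_l\in\mathcal E_p\otimes\tilde{\mathcal F}_{\nu-l}$, and let $l$ be minimal with $w_l\neq0$. Since
\begin{equation*}
B(z)=\s(z-y+ia-\eta N_K)\tilde B(z)+\s(\eta)F_K\tilde D(z),
\end{equation*}
the $e_l$-component of $Bw=0$ gives $\tilde Bw_l=0$. If $l\geq1$, the induction hypothesis yields $p+\nu-l\geq K-1$, which suffices.

If $l=0$, put $z_0:=y-ia+\eta$. The $e_1$-component reads
\begin{equation*}
\s(z-z_0)\tilde B(z)w_1(z)+\s(\eta)\sqrt{[m]}\,\tilde D(z)w_0(z)=0 .
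\end{equation*}
Hence $w_0(z_0)$ is annihilated by both entries of the second column of $\tilde T(z_0)$. For $k<K$, the numbers $z_0-y_k+ia_k$ and $\eta-z_0+y_k+ia_k$ have imaginary parts $a_k-a+b$ and $a_k+a$. These are positive because $a_k\geq a$, and they are less than $2\pi$ if $u=h$. So $\tilde T(z_0)$ is invertible by Eq. \eqref{inv}, and $w_0(z_0)=0$. The induction hypothesis, applied to $w_0(z)/\s(z-z_0)$, gives $p-1+\nu\geq K-1$.
\end{proof}

\begin{proposition}[Nondegeneracy for type A]\label{nondegA}
Assume Eq. \eqref{parA}.

(i) For every regular $\bxi\in\R^n$ the vector $\Psi$ is nonzero.

(ii) For every $I\in(\beta+\Z)^n$, the Hessian of $V$ is invertible at all regular critical points.
\end{proposition}
\begin{proof}
(i) By induction on $n$, starting from $\Omega\neq0$, we may assume that $\Psi_j\neq0$ for all $j$. The vector $\Psi$ does not depend on $\theta$, and $\mathsf a(\xi_j)Q_j(\xi_j-\eta)\neq0$ because $\bxi$ is real. So we may choose $\theta$ such that all $Y_j$ are nonzero. If $\Psi=0$, then Eq. \eqref{offA} shows that $B(z)$ annihilates
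\begin{equation*}
w(z):=\sum_jY_j\frac{Q_j(z)}{Q_j(\xi_j)}\Psi_j\in\mathcal E_{n-1}\otimes\mathcal F_{n-1}.
\end{equation*}
As $w(\xi_1)=Y_1\Psi_1\neq0$ and $2n-2<K$, this contradicts Lemma \ref{kerA}.

(ii) Now choose $\theta^2=(-1)^{K+n+1}e^{2\pi i\beta}$. Then for all $\bxi\in\R^n$
\begin{equation}\label{YA}
Y_j=\theta^{-1}\mathsf d(\xi_j)Q_j(\xi_j+\eta)\bigl(e^{-i\partial_jV(\bxi)}-1\bigr).
\end{equation}
For real $z$, taking the adjoint of each entry of $L_k(z)$ amounts to conjugation by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Operators at different sites commute, so the same holds for $T(z)$. Thus $A(z)^*=D(z)$, and $\mathsf t(z)$ is self-adjoint.

Let $\bxi$ be a regular critical point, and let $\boldsymbol{x}\in\R^n$ lie in the kernel of the Hessian. Along the line $\bxi+\epsilon\boldsymbol{x}$ we have $Y_j=O(\epsilon^2)$ by Eq. \eqref{YA}. Denote the derivative at $\epsilon=0$ by a dot. For real $z$ with $Q(z)\neq0$, Eq. \eqref{offA} gives
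\begin{equation*}
(\mathsf t(z)-\Lambda(z))\Psi=0,\qquad (\mathsf t(z)-\Lambda(z))\dot\Psi=\dot\Lambda(z)\Psi .
\end{equation*}
Since $\mathsf t(z)$ is diagonalizable and $\Psi\neq0$, it follows that $\dot\Lambda(z)=0$. Now
\begin{equation*}
\frac{\mathrm d}{\mathrm d\epsilon}\frac{Q(z+\eta)}{Q(z)}\bigg|_{\epsilon=0}=\frac{\s(\eta)W(z)}{2Q(z)^2},\qquad
W(z):=\sum_jx_jQ_j(z)Q_j(z+\eta)\in\mathcal E_{2n-2},
\end{equation*}
and similarly with $-\eta$ in place of $\eta$. The identity $\dot\Lambda=0$ therefore becomes
\begin{equation*}
\mathsf d(z)W(z)=\theta^2\mathsf a(z)W(z-\eta).
\end{equation*}
The functions $\mathsf a$ and $\mathsf d$ have no common zero, so $W$ has at least $K>2n-2$ zeros. Hence $W=0$, and evaluation at $z=\xi_j$ gives $x_j=0$.
\end{proof}

\subsection{Bethe roots}
Put $\ell:=K-n$, so that $Z(x+2\pi)=Z(x)+\ell$ if $u=t$. Let
\begin{align*}
\mathbb I_{\mathrm A}&:=\{I\in(\beta+\Z)^n\mid I_1>\cdots>I_n,\ \text{and } I_1-I_n<\ell\text{ if } u=t\},\\
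\mathbb A_{\mathrm A}&:=\{\bxi\in\R^n\mid \xi_1>\cdots>\xi_n,\ \text{and }\xi_1-\xi_n<2\pi\text{ if } u=t\}.
\end{align*}

\begin{theorem}[Bethe roots of type A]\label{rootsA}
Assume Eq. \eqref{parA} and let $I\in\mathbb I_{\mathrm A}$.

(i) Eq. \eqref{logA} has at most one solution in $\R^n$. Such a solution lies in $\mathbb A_{\mathrm A}$ and is the global minimum of $V$. Its Gaudin matrix is positive definite and its Bethe vector is nonzero.

(ii) If $u=t$, the solution always exists. If $u\neq t$, it exists if and only if
\begin{equation}\label{rangeA}
\max_j|I_j|<I_\infty:=U(\infty)-\tfrac12(n-1)\tau .
\end{equation}
\end{theorem}
\begin{proof}
Every real solution is regular. Indeed, $\s(\xi_j-\xi_l)=0$ forces $I_j=I_l$ if $u\neq t$, and $I_j-I_l\in\ell\Z$ if $u=t$. So Proposition \ref{nondegA} applies to all critical points.

This has the following consequence. Let the parameters \eqref{parA} move along a smooth compact path, with $K$, $n$ and $I$ fixed, and suppose that the solutions remain in a bounded set. By the implicit function theorem they then form finitely many disjoint continuous branches, each defined along the entire path. On each branch the signature of the Hessian is constant. Moreover, no branch enters or leaves $\mathbb A_{\mathrm A}$, since the boundary of this set contains no regular points.

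\emph{The case $u=t$.} Replace $b$ and the $a_k$ by $\lambda b$ and $\lambda a_k$, with $\lambda\geq1$. Since
\begin{equation*}
v_a(x)=x+2\sum_{m\geq1}m^{-1}e^{-ma}\sin mx ,
\end{equation*}
we have $\partial_jV=\ell\xi_j+\sum_l\xi_l+O(1)$, uniformly in $\bxi$ and $\lambda$. The linear part is positive definite. Hence $V$ attains its minimum, and all solutions lie in a fixed bounded set. The derivatives of the remainder tend to zero uniformly as $\lambda\to\infty$. For large $\lambda$, therefore, the Hessian is positive definite everywhere and $Z$ is strictly increasing. There is then just one solution, and it lies in $\mathbb A_{\mathrm A}$. Continuation to $\lambda=1$ proves the theorem.

\emph{The case $u\neq t$, part (i).} Here $C_0:=\sup_{j,\bxi}|\partial_jV|$ is finite. For $y\geq1$, add to the chain $M$ sites of spin $\frac12$ with inhomogeneity $y$ and $M$ such sites with inhomogeneity $-y$. The enlarged chain satisfies Eq. \eqref{parA}, and its Yang-Yang function is
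\begin{equation}\label{pad}
V_y(\bxi)=V(\bxi)+M\sum_j\int_0^{\xi_j}f_y(x)\dd x,\qquad f_y(x):=v_{b/2}(x-y)+v_{b/2}(x+y).
\end{equation}
The function $f_y$ is odd, $f_y'>0$, and $f_y(y)\geq v_{b/2}(2)$. Take $M$ with $Mv_{b/2}(2)>C_0$. Then $V_y$ tends to infinity as $|\bxi|\to\infty$, and all its critical points lie in the cube $[-y,y]^n$.

Increase $M$ further, so that for $y=1$ the Hessian is positive definite throughout $[-1,1]^n$ and the counting function is strictly increasing on $[-1,1]$ for every $\bxi$. Then $V_1$ has exactly one critical point, which lies in $\mathbb A_{\mathrm A}$. Keep $M$ fixed from now on. By continuation, $V_y$ has exactly one critical point $\bxi(y)$ for each $y\geq1$. It lies in $\mathbb A_{\mathrm A}$, its Hessian is positive definite, and it must be the global minimum of $V_y$.

As $y\to\infty$, the function $V_y$ converges to $V$ in $C^2$ on compact sets. Let $\bxi$ be any critical point of $V$. Being nondegenerate, it is a limit of critical points of $V_y$. Hence $\bxi=\lim_{y\to\infty}\bxi(y)$, which proves uniqueness. Passing to the limit also shows that $\bxi$ minimizes $V$ globally, lies in the closure of $\mathbb A_{\mathrm A}$, and has a positive semidefinite Hessian. Regularity and Proposition \ref{nondegA} give the remaining assertions.

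\emph{The case $u\neq t$, part (ii).} For $|\bxi|\to\infty$,
\begin{equation}\label{asy}
\frac{V(\bxi)}{2\pi}=\sum_j\bigl(U(\infty)|\xi_j|-I_j\xi_j\bigr)-\frac\tau2\sum_{j<l}|\xi_j-\xi_l|+o(|\bxi|).
\end{equation}
The leading part is at least $\sum_j(I_\infty-|I_j|)|\xi_j|$. So under Eq. \eqref{rangeA} the function $V$ tends to infinity and has a minimum. Conversely, if a solution exists, then $V$ is bounded below by part (i). Restricting Eq. \eqref{asy} to the coordinate axes gives $|I_j|\leq I_\infty$ for all $j$. Equality is impossible, because a nondegenerate solution survives a small common shift of $\beta$ and the $I_j$ in either direction.
\end{proof}

\begin{remark}
For the untwisted XXX chain of spin $\frac12$ one has $\beta=\frac12(K+n+1)$ and $I_\infty=\frac12(K-n+1)$. There are thus exactly $\binom{K-n}{n}$ real solutions with distinct quantum numbers, up to permutation. Real solutions with repeated quantum numbers also occur \cite{bet,eks}. When regular they are covered by Proposition \ref{nondegA}, but we do not classify them.
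\end{remark}

\begin{remark}
Some restriction on the ratios $a_k/b$ is necessary. Take $u=r$, $K=4$, $n=2$, $y_k=0$ and $a_k=a<b/4$. For large $\xi_1$, the equation $Z(\xi_1)-Z(\xi_2)=1$ has a solution $\xi_2=o(1)$. This is a critical point of $V$ with $I_1-I_2=1$ for a suitable $\beta$, yet $\partial_1^2V=(8a-2b+o(1))\xi_1^{-2}<0$.
\end{remark}

\begin{remark}
In practice the roots are often computed by the iteration (cf. \cite{khm})
\begin{equation*}
\xi_j^{\text{new}}=U^{-1}\Bigl(I_j+\frac1{2\pi}\sum_lv_b(\xi_j-\xi_l)\Bigr).
\end{equation*}
Whenever the solution in Theorem \ref{rootsA} exists, this iteration converges to it from every starting point. Indeed, the map is well defined (by Eq. \eqref{rangeA} if $u\neq t$) and continuous. Write Eq. \eqref{VA} as a difference $V_+-V_-$ of two convex functions. As in the concave-convex procedure \cite{yr}, the new point minimizes the strictly convex majorant of $V$ obtained by linearizing $V_-$ at $\bxi$. So $V$ decreases strictly unless $\bxi$ is critical. Since $V$ has compact sublevel sets, the iterates are bounded and each of their limit points is the unique critical point.
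\end{remark}

\subsection{Bethe bounds}\label{BBA}
Let $\bxi$ be the solution from Theorem \ref{rootsA}. Its \emph{nodes} are the roots $\xi_j$, together with their translates by $2\pi\Z$ if $u=t$. The roots and the quantum numbers are counted by the functions
\begin{equation*}
\cN(x):=\sum_j\vartheta(x-\xi_j),\qquad P(x):=\sum_j\varpi(x-I_j).
\end{equation*}
Here $\vartheta(x)=\frac12\sgn x$ and $\varpi(x)=\max(-\frac12,\min(x,\frac12))$ if $u\neq t$. If $u=t$, then $\vartheta(x)=\lfloor x/2\pi\rfloor+\frac12$, while $\varpi$ is given by the previous formula for $|x|\leq\ell/2$ and extended by $\varpi(x+\ell)=\varpi(x)+1$. The function $P$ is continuous and piecewise linear, with slopes $0$ and $1$.

Put $k_a:=v_a'/2\pi$ if $u\neq t$. If $u=t$, let $k_a$ be the same kernel as for $u=r$; its $2\pi$-periodization is $v_a'/2\pi$. Convolutions are taken over $\R$. When an even integrable kernel acts on the sum of a linear and a bounded function, we take the symmetric principal value at infinity. In all three cases $v_a=2\pi k_a*\vartheta$ and $\int k_b=\tau$, and
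\begin{equation}\label{disc}
Z+k_b*\cN=U .
\end{equation}
The continuum approximation replaces this by an equation that no longer involves the roots:
\begin{equation}\label{cont}
\cZ+k_b*P(\cZ)=U .
\end{equation}
Its derivative is the usual linear integral equation for the densities of roots and holes. We seek $\cZ$ among the bounded continuous functions if $u\neq t$, and among the continuous functions with $\cZ(x+2\pi)=\cZ(x)+\ell$ if $u=t$.

\begin{theorem}[Bethe bounds of type A]\label{boundsA}
Eq. \eqref{cont} has a unique solution $\cZ$, which is strictly increasing. The solution $\bxi$ from Theorem \ref{rootsA} satisfies
\begin{subequations}
\begin{equation}\label{bA1}
|\cZ(\xi_j)-I_j|\leq\tfrac32\tau\leq\tfrac32\qquad(j=1,\ldots,n),
\end{equation}
and away from the nodes
\begin{equation}\label{bA2}
|\cN(x)-P(\cZ(x))|\leq2 .
\end{equation}
\end{subequations}
\end{theorem}
\begin{proof}
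\emph{Step 1: the resolvent.} As in \cite{yy2}, we pass to a positive resolvent kernel. The Fourier transform of $k_a$ is $\sinh((\pi-a)\omega)/\sinh(\pi\omega)$ if $u=h$, and $e^{-a|\omega|}$ otherwise. For $a\in\{b,a_1,\ldots,a_K\}$ it follows that
\begin{equation}\label{kernels}
k_a=g_a*k_{b/2},\qquad k_{b/2}=\varsigma+k_b*\varsigma,\qquad \varsigma(x):=\frac1{2b\cosh(\pi x/b)}.
\end{equation}
Here $g_a$ has Fourier transform $\sinh((\pi-a)\omega)/\sinh((\pi-\frac b2)\omega)$ or $e^{-(a-b/2)|\omega|}$, respectively. Thus $g_{b/2}$ is the Dirac mass. For $a>b/2$, the function $g_a$ is a rescaled kernel of the form $k_{a'}$, and so it is nonnegative, even, nonincreasing on $(0,\infty)$, and of mass at most $1$.

Convolution preserves the first three of these properties, so they hold for $R:=\varsigma*g_b$. By Eq. \eqref{kernels}, $R+k_b*R=k_b$. Hence $f\mapsto f-R*f$ is the inverse of $f\mapsto f+k_b*f$, and
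\begin{equation*}
\kappa:=\int_\R R=\frac{\tau}{1+\tau}\leq\frac12 .
\end{equation*}
Eqs. \eqref{disc} and \eqref{cont} are therefore equivalent to
\begin{equation}\label{res}
Z=S+R*(Z-\cN),\qquad \cZ=S+R*\bigl(\cZ-P(\cZ)\bigr),
\end{equation}
where $S:=U-R*U=\sum_k(\varsigma*g_{a_k}*\vartheta)(\,\cdot-y_k)$ is strictly increasing.

The map $x\mapsto x-P(x)$ is nondecreasing and $1$-Lipschitz. So the right-hand side of the second equation defines a contraction of the stated class of functions in the supremum metric, and it maps nondecreasing functions to strictly increasing ones. This proves the assertions about $\cZ$.

\emph{Step 2: $Z$ is almost monotone.} Call the closure of a component of the complement of the nodes a \emph{gap}, and put
\begin{equation*}
\gamma:=\sup\{Z(x)-Z(x')\mid x\leq x'\text{ lie in a common gap}\}\in[0,\infty).
\end{equation*}
We claim that $\gamma\leq1$. Let $\varphi:=Z-\cN$, and let $x<x'$ be points that are not nodes. If no node lies between them, then $\varphi(x)-\varphi(x')\leq\gamma$. Suppose that $q\geq1$ nodes lie between them. Because $\bxi\in\mathbb A_{\mathrm A}$ and $I\in\mathbb I_{\mathrm A}$, the function $Z$ increases by at least $q-1$ from the first of these nodes to the last. Also $\cN(x')-\cN(x)=q$. In either case, therefore,
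\begin{equation}\label{twopt}
\varphi(x)-\varphi(x')\leq1+2\gamma .
\end{equation}

Now let $x-e$ and $x+e$ lie in a common gap, with $e>0$. Since $R$ is even,
\begin{multline*}
(R*\varphi)(x-e)-(R*\varphi)(x+e)\\
=\int_0^\infty\bigl(R(y-e)-R(y+e)\bigr)\bigl(\varphi(x-y)-\varphi(x+y)\bigr)\dd y .
\end{multline*}
The weight $R(y-e)-R(y+e)$ is nonnegative. Its integral over $(0,e)$ is at most $\int_0^eR\leq\frac14$, and there the second factor is at most $\gamma$. Its integral over $(e,\infty)$ is $\int_0^{2e}R\leq\frac14$, and there Eq. \eqref{twopt} applies. As $S$ is increasing, Eq. \eqref{res} yields
\begin{equation}\label{gam}
\gamma\leq\tfrac14\gamma+\tfrac14(1+2\gamma),
\end{equation}
which proves the claim.

\emph{Step 3: comparison.} Let $x$ be an interior point of a gap with left endpoint $\zeta$. The definitions of $P$ and $\cN$ give $P(Z(\zeta))=\cN(x)-\frac12$. Hence $P(Z(x))\geq\cN(x)-\frac12-\gamma$. If the gap has no left endpoint, this holds trivially, since $P\geq-n/2=\cN(x)$. The same argument at the right endpoint shows that $|P(Z)-\cN|\leq\frac12+\gamma$. Subtracting the two equations \eqref{res}, we get
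\begin{equation*}
\|Z-\cZ\|_\infty\leq\kappa\|Z-\cZ\|_\infty+\kappa(\tfrac12+\gamma),
\end{equation*}
that is,
\begin{equation}\label{comp}
\|Z-\cZ\|_\infty\leq\tau(\tfrac12+\gamma).
\end{equation}
This implies Eq. \eqref{bA1}. Finally, with $x$ and $\zeta$ as above,
\begin{equation*}
P(\cZ(x))\geq P(\cZ(\zeta))\geq P(Z(\zeta))-\tfrac32=\cN(x)-2 .
\end{equation*}
The upper bound is symmetric, and a missing endpoint is handled as before. This proves Eq. \eqref{bA2}.
\end{proof}

\section{Nonconvex Bethe systems of type B}\label{sec3}
We turn to open chains with diagonal boundary terms, whose Bethe vectors were constructed by Sklyanin \cite{skl}. The plan is that of Section \ref{sec2}. The main change is in the lemma on the kernel of the creation operator.

\subsection{Bethe equations}
The system now reads
\begin{equation}\label{BAEB}
\boxed{\prod_\pm\Biggl(\frac{\s(ic_\pm-\xi_j)}{\s(ic_\pm+\xi_j)}\prod_{1\leq k\leq K}\frac{\s(ia_k-\xi_j\mp y_k)}{\s(ia_k+\xi_j\pm y_k)}\Biggr)
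=\prod_\pm\prod_{l\neq j}\frac{\s(ib-\xi_j\mp\xi_l)}{\s(ib+\xi_j\pm\xi_l)}}
\end{equation}
($j=1,\ldots,n$). In addition to Eq. \eqref{parA} we assume that
\begin{equation}\label{parB}
\boxed{\begin{gathered}
\operatorname{Re}c_\pm\neq0,\qquad
c_\pm\in\begin{cases}\R\cup\{\infty\}&\text{if } u=r,\\ (-\pi,\pi]&\text{if } u=h,\\ \R\cup(\R+i\pi)&\text{if } u=t,\end{cases}\\
|y_k|<\pi\ \text{ if } u=t,\qquad c_-\notin\{-a_k,\,a_k-b\}\ \text{ if } y_k=0 .
\end{gathered}}
\end{equation}
If $c_\pm=\infty$, every factor $\s(\,\cdot+ic_\pm)$ is to be read as $1$, and $v_\infty=0$. For the homogeneous chain of spin $\frac12$ the boundary fields are $2\s(\eta)(\s'/\s)(ic_\pm+\frac\eta2)$ (cf. \cite[Sec. 2]{kkmnst}). Eq. \eqref{parB} then excludes only finitely many real values of each field, and it allows free ends.

The driving term and the counting function are the odd functions
\begin{align*}
U(x)&:=\frac1{2\pi}\sum_\pm\Bigl(v_{c_\pm}(x)+\sum_{k}v_{a_k}(x\pm y_k)\Bigr),\\
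Z(x)&:=U(x)+\frac1{2\pi}v_b(2x)-\frac1{2\pi}\sum_\pm\sum_{1\leq l\leq n}v_b(x\pm\xi_l).
\end{align*}
The logarithmic form of Eq. \eqref{BAEB} is
\begin{equation}\label{logB}
Z(\xi_j)=I_j\qquad(j=1,\ldots,n)
\end{equation}
with $I\in\Z^n$. It describes the critical points of
\begin{equation*}
V(\bxi):=2\pi\sum_j\int_0^{\xi_j}\bigl(U(x)-I_j\bigr)\dd x-\sum_\pm\sum_{j<l}\int_0^{\xi_j\pm\xi_l}v_b(x)\dd x .
\end{equation*}
In this section $\bxi\in\R^n$ is called regular if $\s(2\xi_j)\neq0$ for all $j$, and $\s(\xi_j\pm\xi_l)\neq0$ for all $j\neq l$.

\subsection{Bethe vectors}
Keeping the Lax matrices of Subsection \ref{BVA}, we now set
\begin{align*}
\mathsf K_-(z)&:=\operatorname{diag}\bigl(\s(z+ic_-),\,\s(\eta-z+ic_-)\bigr),\\
\mathsf K_+(z)&:=\operatorname{diag}\bigl(\s(z+\eta+ic_+),\,\s(-z+ic_+)\bigr),\\
T(z)&:=L_K(z-y_K)\cdots L_1(z-y_1)\,\mathsf K_-(z)\,L_1(z+y_1)\cdots L_K(z+y_K).
\end{align*}
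We again denote the entries of $T$ by $A,B,C,D$, and we put $\mathsf t(z):=\operatorname{tr}\bigl(\mathsf K_+(z)T(z)\bigr)$. Furthermore, let
\begin{gather*}
\mathsf a(z):=\prod_\pm\Bigl(\s(z+ic_\pm)\prod_k\s(z\pm y_k+ia_k)\Bigr),\qquad
\Psi:=\prod_j\frac{B(\xi_j)}{\s(2\xi_j-\eta)}\,\Omega,\\
Q(z):=\prod_jq_j(z),\qquad q_j(z):=\s(z-\xi_j)\s(z+\xi_j)=\s(z)^2-\s(\xi_j)^2 .
\end{gather*}
As before, $\Psi_j$ and $Q_j$ omit the $j$th factor. By Sklyanin's algebraic Bethe Ansatz \cite{skl} (see \cite[Sec. 2]{kkmnst} for conventions matching ours), the operators $\mathsf t(z)$ commute. Moreover, for all complex $c_+$ and regular $\bxi$,
\begin{equation}\label{offB}
\mathsf t(z)\Psi=\Lambda(z)\Psi+\s(\eta)\s(2z+\eta)B(z)\sum_j\frac{Y_j}{q_j(z)\s(2\xi_j)Q_j(\xi_j)}\Psi_j,
\end{equation}
where
\begin{align*}
\Lambda(z)&=\frac{\s(2z+\eta)}{\s(2z)}\mathsf a(z)\frac{Q(z-\eta)}{Q(z)}+\frac{\s(2z-\eta)}{\s(2z)}\mathsf a(-z)\frac{Q(z+\eta)}{Q(z)},\\
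Y_j&=\mathsf a(\xi_j)Q_j(\xi_j-\eta)-\mathsf a(-\xi_j)Q_j(\xi_j+\eta).
\end{align*}

\begin{lemma}\label{kerB}
Let $w\neq0$ be a polynomial of degree at most $p$ in $\s(z)^2$ with coefficients in $\mathcal F_\nu$. If $B(z)w(z)=0$ for all $z$, then $p+\nu\geq K$.
\end{lemma}
\begin{proof}
We use induction on $K$ and the notation from the proof of Lemma \ref{kerA}. Now $T(z)=L_K(z-y)\tilde T(z)L_K(z+y)$. The operator $B$ does not lower $N_K$, and its part preserving $N_K$ is
\begin{equation*}
\s(z-y+ia-\eta N_K)\,\s(z+y-ia+\eta N_K)\,\tilde B(z).
\end{equation*}
So the lowest nonzero component again satisfies $\tilde Bw_l=0$, and the case $l\geq1$ follows as before. If $l=0$, it suffices to prove that $w_0$ vanishes at $z_0=y-ia+\eta$. For then the induction hypothesis applies to $w_0(z)/(\s(z)^2-\s(z_0)^2)$.

The $e_1$-component of $Bw=0$ reads
\begin{multline}\label{comp1}
\s(z-z_0)\s(z+y-ia+\eta)\tilde Bw_1\\
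+\s(\eta)\sqrt{[m]}\,\bigl(\s(z-z_0)\tilde A+\s(z+y-ia)\tilde D\bigr)w_0=0 .
\end{multline}
The matrix $\tilde T(z_0)$ is invertible. Its Lax factors are invertible for the same reason as in Lemma \ref{kerA}. The diagonal entries of $\mathsf K_-(z_0)$ are $\s(y+i(c_-+b-a))$ and $\s(-y+i(c_-+a))$, which are nonzero by Eq. \eqref{parB}.

Suppose that $(y,m)\neq(0,1)$. Then $\s(z_0+y-ia)=\s(2y+(1-m)\eta)\neq0$. So Eq. \eqref{comp1} gives $\tilde D(z_0)w_0(z_0)=0$, and $w_0(z_0)=0$ follows as before.

If $(y,m)=(0,1)$, then $z_0=\eta/2$, and Eq. \eqref{comp1} may be divided by $\s(z-z_0)$:
\begin{equation*}
\s(z+\tfrac\eta2)\tilde Bw_1+\s(\eta)(\tilde A+\tilde D)w_0=0 .
\end{equation*}
The matrix $\mathsf K_-(\eta/2)$ is scalar, and so is each product $L_k(\frac\eta2-y_k)L_k(\frac\eta2+y_k)$ by Eq. \eqref{inv}. Hence $\tilde T(\eta/2)$ is a nonzero scalar. Setting $z=\eta/2$ again gives $w_0(z_0)=0$.
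\end{proof}

\begin{proposition}[Nondegeneracy for type B]\label{nondegB}
Assume Eqs. \eqref{parA} and \eqref{parB}. Then $\Psi\neq0$ for every regular $\bxi\in\R^n$. For every $I\in\Z^n$, the Hessian of $V$ is invertible at all regular critical points.
\end{proposition}
\begin{proof}
The vector $\Psi$ does not depend on $c_+$. Each $Y_j$ is an entire function of $c_+$ that is nonzero at $ic_+=\xi_j$. So we can choose a complex $c_+$ for which all $Y_j$ are nonzero. The $Q_j$ have degree $n-1$ in $\s(z)^2$. The proof of Proposition \ref{nondegA}(i) therefore applies, with Eq. \eqref{offB} and Lemma \ref{kerB}.

Return to the given value of $c_+$. Then $Y_j=\mathsf a(-\xi_j)Q_j(\xi_j+\eta)(e^{-i\partial_jV}-1)$. Let $\dagger$ denote the adjoint in the auxiliary and quantum spaces together. For real $z$ we have $L_k(z)^\dagger=-L_k(-z)$, and $\mathsf K_\pm(z)^\dagger$ equals $\mathsf K_\pm(-z)$ up to a sign. Hence $\mathsf t(z)^*$ equals $\mathsf t(-z)$ up to a sign, so $\mathsf t(z)$ is normal.

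As in Proposition \ref{nondegA}(ii), a null vector $\boldsymbol{x}$ of the Hessian at a regular critical point now forces $\dot\Lambda=0$. Here
\begin{equation*}
\frac{\mathrm d}{\mathrm d\epsilon}\frac{Q(z+\eta)}{Q(z)}\bigg|_{\epsilon=0}=\frac{\s(\eta)\s(2z+\eta)W(z)}{2Q(z)^2},\quad
W(z):=\sum_jx_j\s(2\xi_j)Q_j(z)Q_j(z+\eta),
\end{equation*}
so $\dot\Lambda=0$ means that $\mathsf a(-z)W(z)=\mathsf a(z)W(z-\eta)$. The $2K$ factors of $\mathsf a(z)$ containing the $a_k$ share no zero with the corresponding factors of $\mathsf a(-z)$. Thus $\s(ic_+-z)\s(ic_--z)W(z)\in\mathcal E_{4n-2}$ has at least $2K\geq4n$ zeros. So $W=0$, and evaluation at $z=\xi_j$ gives $x_j=0$.
\end{proof}

\subsection{Bethe roots}
If $u=t$, then $Z(x+2\pi)=Z(x)+\ell$, where now
\begin{equation*}
\ell:=2(K-n+1)+\sgn\operatorname{Re}c_++\sgn\operatorname{Re}c_->0 .
\end{equation*}
Let
\begin{align*}
\mathbb I_{\mathrm B}&:=\{I\in\Z^n\mid I_1>\cdots>I_n>0,\ \text{and } 2I_1<\ell\text{ if } u=t\},\\
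\mathbb A_{\mathrm B}&:=\{\bxi\in\R^n\mid \xi_1>\cdots>\xi_n>0,\ \text{and }\xi_1<\pi\text{ if } u=t\}.
\end{align*}

\begin{theorem}[Bethe roots of type B]\label{rootsB}
Assume Eqs. \eqref{parA} and \eqref{parB}, and let $I\in\mathbb I_{\mathrm B}$.

(i) Eq. \eqref{logB} has at most one solution in $\R^n$. Such a solution lies in $\mathbb A_{\mathrm B}$ and is the global minimum of $V$. Its Gaudin matrix is positive definite and its Bethe vector is nonzero.

(ii) If $u=t$, the solution always exists. If $u\neq t$, it exists for $I_1<I_\infty$ and does not exist for $I_1>I_\infty$, where $I_\infty:=U(\infty)-(n-1)\tau$.
\end{theorem}
\begin{proof}
At a solution we have $Z(\pm\xi_j)=\pm I_j$. These $2n$ values are distinct, even modulo $\ell$ if $u=t$. So every solution is regular, and Proposition \ref{nondegB} makes the continuation argument in the proof of Theorem \ref{rootsA} available.

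If $u=t$, multiply $b$, $a_k$ and $\operatorname{Re}c_\pm$ by $\lambda\geq1$. This preserves Eq. \eqref{parB}. We have $\partial_jV=\ell\xi_j+O(1)$, and the derivatives of the remainder tend to zero uniformly as $\lambda\to\infty$. If $u\neq t$, add $M$ sites of spin $\frac12$ with inhomogeneity $y\geq1$. This also preserves Eq. \eqref{parB}, and it changes $V$ exactly as in Eq. \eqref{pad}. At the convex end of either deformation, the counting function is odd and strictly increasing on the relevant interval, so the solution there lies in $\mathbb A_{\mathrm B}$. The rest of the proof of part (i), and of existence for $u=t$, is unchanged.

For $u\neq t$, Eq. \eqref{asy} holds with $|\xi_j-\xi_l|+|\xi_j+\xi_l|$ in place of $|\xi_j-\xi_l|$. Its leading part is at least $\sum_j(I_\infty-I_j)|\xi_j|$, with equality on the positive first coordinate axis. So $V$ attains its minimum if $I_1<I_\infty$, and $V$ is unbounded below if $I_1>I_\infty$. Together with part (i), this proves part (ii).
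\end{proof}

\subsection{Bethe bounds}
Define $\cN$ and $P$ as in Subsection \ref{BBA}, using the $2n$ points $\pm\xi_j$, the $2n$ numbers $\pm I_j$, and the present value of $\ell$.

\begin{proposition}[Bethe bounds of type B]
The equation
\begin{equation*}
\cZ(x)+\bigl(k_b*P(\cZ)\bigr)(x)=U(x)+\tfrac1{2\pi}v_b(2x)
\end{equation*}
has a unique solution in the class specified below Eq. \eqref{cont}. The roots from Theorem \ref{rootsB} satisfy $|\cZ(\xi_j)-I_j|\leq14\tau$ for $j=1,\ldots,n$.
\end{proposition}
\begin{proof}
We follow the proof of Theorem \ref{boundsA}. The function $S$ is now the sum of an increasing function and three terms $f-R*f$, with $2\pi f(x)=v_{c_+}(x)$, $v_{c_-}(x)$ and $v_b(2x)$. The first two of these functions $f$ are monotone and vary by at most $1$ on any translate of a gap. The third is nondecreasing and varies there by at most $2$. Since $R\geq0$ has mass at most $\frac12$, each term $f-R*f$ drops by at most $1$ within a gap. The right-hand side of Eq. \eqref{gam} thus increases by $3$. This gives $\gamma\leq13$, and Eq. \eqref{comp} completes the proof.
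\end{proof}

\section{Estimates for the ground state roots of the Heisenberg chain}\label{sec4}
We now specialize Section \ref{sec2} to
\begin{equation}\label{gs}
K\text{ even},\qquad m_k=1,\qquad y_k=0,\qquad I_j=\tfrac12(n+1)-j ,
\end{equation}
so that we may take $\theta=1$. Clearly $I\in\mathbb I_{\mathrm A}$. If $u\neq t$, then $U(\infty)=\frac14K(1+\tau)$, so $I_\infty\geq\frac12(n+\tau)>I_1$. Theorem \ref{rootsA} thus provides a unique solution $\bxi$ for every $\Delta\geq0$. By uniqueness, $\xi_{n+1-j}=-\xi_j$.

\subsection{Arbitrary magnetization}
Up to an affine normalization, the Hamiltonian \eqref{ham} is the logarithmic derivative of $\mathsf t(z)$ at $z=\eta/2$. It acts on the Bethe vector of $\bxi$ by the scalar \cite{yy1,kbi}
\begin{equation}\label{energy}
E=K\Delta-4\sum_j\bigl(\Delta+\cos v_{b/2}(\xi_j)\bigr).
\end{equation}

For the quantum numbers \eqref{gs}, the function $\cZ$ is odd. There is a unique $q\in(0,\infty]$ with $\cZ(q)=n/2$, and $q\leq\pi$ if $u=t$. Indeed, if $u=t$, then $\cZ(\pi)=\ell/2\geq n/2$. Otherwise $\cZ(\infty)+\tau P(\cZ(\infty))=U(\infty)\geq\frac n2(1+\tau)$, whence $\cZ(\infty)\geq n/2$. Differentiating Eq. \eqref{cont} shows that $\rho:=\cZ'/K$ is the familiar density of Hulth\'en and of Yang and Yang \cite{hul,yy2}:
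\begin{equation*}
2\pi\rho(x)+\int_{-q}^qv_b'(x-y)\rho(y)\dd y=v_{b/2}'(x),\qquad \int_{-q}^q\rho(x)\dd x=\frac nK .
\end{equation*}

\begin{theorem}[Ground state roots]\label{ground}
Let $K$ be even and $1\leq n\leq K/2$.

(i) The rescaled roots $\xi_j/b$ are real analytic functions of $\Delta\in[0,\infty)$, including at $\Delta=1$. Their Bethe vector is the ground state of $\mathcal H$ in $\mathcal F_n$.

(ii) For every $\Delta\geq0$ and every $f\in C^1(\R)$ with integrable derivative,
\begin{equation*}
\Bigl|\frac1K\sum_{1\leq j\leq n}f(\xi_j)-\int_{-q}^qf(x)\rho(x)\dd x\Bigr|\leq\frac2K\,\|f'\|_{L^1(\R)} .
\end{equation*}
\end{theorem}
\begin{proof}
(i) Let $u=h$ and $\sigma\in\{\frac12,1\}$. The derivative of $x\mapsto v_{\sigma b}(bx)$ equals
\begin{equation*}
\frac{b\sin\sigma b}{\cosh bx-\cos\sigma b}.
\end{equation*}
This expression is jointly real analytic in $x\in\R$ and $b^2\in(-\infty,4\pi^2)$. It reduces to the rational case at $b^2=0$ and to the trigonometric case for $b^2<0$. On this interval $b^2\mapsto\cos\frac b2$ is an analytic diffeomorphism. So the rescaled equations form a single analytic family in $\Delta$. Uniqueness, nondegeneracy and the implicit function theorem show that its solution is analytic.

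The ground state is now identified by the continuity argument of \cite{yy1}. Since $\Psi\neq0$, the number $E$ in Eq. \eqref{energy} is an eigenvalue for every $\Delta\geq0$, and it is continuous in $\Delta$. At $\Delta=0$ it equals $-4\sum_j\cos(2\pi I_j/K)$, the lowest free fermion level in $\mathcal F_n$ \cite{lsm}. After conjugation by the product of the $\sigma_k^z$ over even $k$, the matrix of $\mathcal H$ on $\mathcal F_n$ is irreducible with nonpositive off-diagonal entries. By the Perron-Frobenius theorem its lowest eigenvalue is simple for all $\Delta$. Hence $E$ remains the lowest eigenvalue.

(ii) Let $J=\R$, or $J=[-\pi,\pi]$ if $u=t$. The roots lie in the interior of $J$, and $\cN-P(\cZ)$ vanishes at both ends of $J$. The quantity to be estimated is $K^{-1}\int_Jf\dd(\cN-P(\cZ))$. Integrate by parts and use Eq. \eqref{bA2}.
\end{proof}

\subsection{Zero magnetization}
For $n=K/2$ one has $\cZ=S$, where
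\begin{equation}\label{Sexp}
\frac{S(x)}K=(\varsigma*\vartheta)(x)=
\begin{cases}\dfrac14-\dfrac1\pi\arctan e^{-\pi x/b}&\text{if } u\neq t,\\[2ex]
\dfrac{x}{4\pi}+\displaystyle\sum_{m\geq1}\frac{\sin mx}{2\pi m\cosh(mb/2)}&\text{if } u=t.\end{cases}
\end{equation}
In this case Eq. \eqref{bA1} can be sharpened, so that the roots are confined to disjoint explicit intervals.

\begin{theorem}[Roots at zero magnetization]\label{bruns}
For every even $K=2n$ and every $\Delta\geq0$, the ground state roots satisfy $|S(\xi_j)-I_j|<\frac14$. For $0\leq\Delta\leq1$ this means that
\begin{equation}\label{brunsb}
\frac b\pi\log\cot\frac{(j-\frac14)\pi}{K}<\xi_j<\frac b\pi\log\cot\frac{(j-\frac34)\pi}{K}\qquad(j=1,\ldots,n).
\end{equation}
\end{theorem}
\begin{proof}
Following Pronko and Stroganov \cite{ps}, we expand
\begin{equation*}
\Phi(z):=\frac{\s(z)^K}{Q(z+\frac\eta2)Q(z-\frac\eta2)}
\end{equation*}
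in partial fractions. This is a rational function of $z$, $e^z$ or $e^{iz}$. It tends to $1$ at infinity (at both ends of the cylinder if $u\neq r$), because $K=2n$ and $\sum_j\xi_j=0$. Its poles $\xi_j\pm\frac\eta2$ are simple, and the Bethe equation $Y_j=0$ says that the two residues are opposite. Therefore
\begin{equation*}
\Phi(z)=1-\sum_jr_jv_{b/2}'(z-\xi_j)
\end{equation*}
for certain constants $r_j$.

We have $v_{b/2}'(z+\frac\eta2)+v_{b/2}'(z-\frac\eta2)=v_b'(z)$. By Eq. \eqref{kernels}, also $v_b'=g_b*v_{b/2}'$ on $\R$. Since $\Phi\geq0$ on $\R$, and $g_b\geq0$ has mass at most $1$, it follows for real $x$ off the nodes that
\begin{equation*}
\Phi(x+\tfrac\eta2)+\Phi(x-\tfrac\eta2)=2-\sum_jr_jv_b'(x-\xi_j)=2-\bigl(g_b*(1-\Phi)\bigr)(x)\geq1 .
\end{equation*}
The left-hand side equals $\Phi(x-\frac\eta2)\bigl(1-e^{2\pi i(I_1-Z(x))}\bigr)$. Hence $Z(x)\in I_1+\Z$ only at the nodes.

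At the two ends of a bounded gap, $Z$ takes the consecutive values $\cN\mp\frac12$ of $I_1+\Z$. So it stays strictly between them inside the gap. On an unbounded gap the same conclusion follows from $Z(\pm\infty)=\pm n/2=\cN(\pm\infty)$. Thus $|Z-\cN|<\frac12$ off the nodes. By Eq. \eqref{res}, $|Z-S|=|R*(Z-\cN)|<\frac14$ everywhere. Evaluation at $\xi_j$ proves the first assertion, and Eq. \eqref{Sexp} turns it into Eq. \eqref{brunsb}.
\end{proof}

\begin{remark}
Table \ref{tab} compares Eq. \eqref{brunsb} with the positive ground state roots of the XXX chain with eight sites. The proof gives the slightly stronger estimate $|S(\xi_j)-I_j|\leq\frac{\tau}{2(1+\tau)}$, which becomes an exact formula for the roots at $\Delta=0$.
\end{remark}

\begin{table}[ht]
\centering
\caption{Positive ground state roots and their bounds for $u=r$, $b=1$, $K=8$ and $n=4$.}\label{tab}
\begin{tabular}{@{}lcccc@{}}
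\toprule
 & Lower bound & Root & Upper bound & $S^{-1}(I_j)$\\ \midrule
$\xi_1$ & 0.380 & 0.525 & 0.738 & 0.514\\
$\xi_2$ & 0.063 & 0.129 & 0.199 & 0.128\\ \bottomrule
\end{tabular}
\end{table}

\end{document}
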